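\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IS}{\mathbb S}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\title{The $(6,6)$-arithmetic hyperbolic lattices;\\ a seventeenth group with $p,q\geq 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maclachlan and Martin state that exactly $16$ arithmetic lattices of hyperbolic $3$-space are generated by two elements of finite orders $p,q\geq6$, and that $12$ of them have $p=q=6$. We show that this statement is false: it omits the group of $(6,0)$-$(6,0)$ surgery on the two-bridge link $130/51$. We then classify the co-compact groups with $p=q=6$ without a computer search. There are eleven, rather than ten.
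\end{abstract}

\section{Introduction}

Orbifold surgery on two-bridge knots and links gives infinitely many lattices in $\PSL(2,\IC)$ with two elliptic generators. Only finitely many lattices with two elliptic generators are arithmetic \cite{MM1}. The non-uniform ones were found in \cite{MM2}, and Hilden, Lozano and Montesinos \cite{HLM} gave an arithmeticity test for any given two-bridge orbifold.

Theorem 1.1 of Maclachlan and Martin \cite{MM} lists $16$ groups as the only arithmetic lattices with generators of orders $p,q\geq 6$. Twelve have $p=q=6$, and ten of those are co-compact. The count is repeated in \cite{MSY}, where a generator of order $4$ is treated, and we know of no earlier correction to it. This paper began as an attempt to simplify the proof. However, {\it the theorem cannot be proved as stated, because the list is incomplete}. We exhibit a missing group and give a short proof of the corrected statement for $p=q=6$.

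The method is as follows. A co-compact group of this kind satisfies a two-bridge relation, and such a relation is a zero of a function on the rationals which obeys a three-term recursion. Elementary estimates leave $27$ polynomials to examine. For each one that survives, rigidity shows that the group is co-compact. No fundamental domain is constructed. For the same orders, \cite{MM} passes $219$ polynomials from a computer search to geometric tests, and $64$ of them to a Dirichlet domain program. In exchange we use general theorems of $3$-dimensional topology, among them tameness and the Poincar\'e conjecture.

Most of the tools have earlier sources. The recursion is Bowditch's Markoff map \cite{Bow}, in the generality of \cite{TWZ}, and Lemmas \ref{edge} and \ref{fan} are versions of his arguments. Its relation to two-bridge links is developed in \cite{ASWY}, and relations are found from Farey words in \cite{MSY}. Lemma \ref{top} follows the approach of Adams \cite{Ad} and Agol to parabolic generators; see \cite{AOPSY}. The closest work to Lemmas \ref{top} and \ref{rigid} is that of Martin and Schillewaert \cite{MS}, who use rigidity and dihedral quotients to describe all non-free Kleinian groups with two generators of even order. We prove directly the easier cases that we need. The use of norms and discriminants to bound the degree comes from \cite{MM1,MM}.

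\medskip

Put $\zeta=e^{i\pi/6}$, and let $\G_\alpha\subset\PSL(2,\IC)$ be generated by the elements of order $6$
\begin{equation}\label{mat}
f=\begin{pmatrix}\zeta&1\\0&\zeta^{-1}\end{pmatrix},\qquad
g=\begin{pmatrix}\zeta&0\\-\alpha&\zeta^{-1}\end{pmatrix}.
\end{equation}
We index two-bridge links by slopes $m/n\in(0,1)$; the notation of \cite{MM} is $n/m$.

\begin{theorem}\label{new}
Let $\alpha$ be a non-real root of $z^3+2z+1$. Then $\G_\alpha$ is a co-compact arithmetic lattice whose invariant trace field has discriminant $-59$. It is the group of $(6,0)$-$(6,0)$ surgery on the link of slope $51/130$.
\end{theorem}

The cubic fields in the list of \cite{MM} have discriminants $-23$, $-31$, $-44$ and $-76$. So this group is not even commensurable with one of the sixteen.

\begin{theorem}\label{main}
Up to conjugacy in the full isometry group of $\IH^3$, exactly eleven co-compact arithmetic lattices are generated by two elements of order $6$. They are the groups $\G_\alpha$ with $\alpha$ a non-real root of a polynomial in Table 1.
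\end{theorem}

\begin{table}[ht]
\centering
\caption{Co-compact arithmetic groups with $p=q=6$}
\medskip
\begin{tabular}{|c|l|c|c|c|c|}\hline
No. & polynomial of $\alpha$ & slope $r$ & disc.\ of $\IQ(\alpha)$ & $|N(\gamma)|$ & name in \cite{MM}\\ \hline
1 & $z^2+1$ & $2/5$ & $-4$ & 2 & $5/3$\\
2 & $z^2+2$ & $5/12$ & $-8$ & 6 & $12/5$\\
3 & $z^2-z+2$ & $11/30$ & $-7$ & 8 & $30/11$\\
4 & $z^2-2z+2$ & $7/24$ & $-4$ & 10 & $24/7$\\
5 & $z^3+z^2+2z+1$ & $3/7$ & $-23$ & 1 & $7/3$\\
$5'$ & $z^3-z^2+1$ & $2/7$ & $-23$ & 1 & $7/3$\\
6 & $z^3+z+1$ & $3/8$ & $-31$ & 1 & $8/5$\\
7 & $z^3+z^2+3z+1$ & $9/20$ & $-76$ & 2 & $20/9$\\
8 & $z^3-2z^2+2$ & $3/13$ & $-44$ & 2 & $13/3$\\
$8'$ & $z^3-z^2+z+1$ & $4/13$ & $-44$ & 2 & $13/3$\\
9 & $z^3-2z^2+z+1$ & $4/15$ & $-31$ & 3 & $15/11$\\
10 & $z^3-3z^2+2z+1$ & $14/65$ & $-23$ & 5 & $65/51$\\
11 & $z^3+2z+1$ & $51/130$ & $-59$ & 2 & omitted\\ \hline
\end{tabular}
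\end{table}

\noindent{\bf Notes.} In Table 1, $\gamma=\alpha(\alpha+1)$, $N$ is the norm to $\IQ$, and $f,g$ satisfy the two-bridge relation of slope $r$. A primed row gives the same group as the row above it. The last column is only for comparison.

Adding the two non-uniform groups of \cite{MM2} gives $13$ lattices with $p=q=6$. With the four groups of \cite{MM} for $p=q=8,10,12$, there are at least $17$ with $p,q\geq6$. We do not claim that $17$ is the exact number. The assertions of \cite{MM} for $(p,q)\neq(6,6)$ are neither reproved nor contradicted here.

A reader who wants only the counterexample needs \S\S\ref{par}--\ref{rel}, \S\ref{vol} and \S\ref{ex}.

\section{Two-generator Arithmetic Lattices}

\subsection{Parameters}\label{par}

Lift two elements $f,g$ of order $6$ to matrices of trace $\sqrt3$, and put $\alpha=1-\tr fg$. The Fricke identity gives
\[\gamma:=\tr[f,g]-2=\alpha(\alpha+1).\]
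We always assume $\gamma\neq0$. Then the pair is irreducible and is conjugate to (\ref{mat}). Inverting $g$ replaces $\alpha$ by $-1-\alpha$, and conjugating by a reflection replaces $\alpha$ by $\bar\alpha$. If $\alpha$ is not real, $\G_\alpha$ is non-elementary.

\subsection{Arithmeticity}

We use the standard criterion \cite[Theorem 8.3.2]{MR}. A lattice is arithmetic if and only if its invariant trace field $k$ has exactly one complex place, its traces are algebraic integers, and its invariant quaternion algebra $A$ ramifies at every real place. A finitely generated non-elementary group with these three properties lies in an arithmetic lattice, and so is discrete \cite{GMMR}.

For $\G_\alpha$, the formulas of \cite[\S\S3.5--3.6]{MR} give
\[k=\IQ(\alpha),\qquad A=\left(\frac{-3,\ \gamma}{k}\right).\]
So $A$ ramifies at a real place exactly when $\gamma$ is negative there. The three properties therefore say that $\alpha$ is a non-real algebraic integer whose conjugates, other than $\alpha$ and $\bar\alpha$, lie in $(-1,0)$. We call such an $\alpha$ {\it admissible}. Every entry of Table 1 is admissible.

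\subsection{Two-bridge relations}\label{rel}

For $r=m/n\in[0,1]$ in lowest terms, put $\epsilon_j=(-1)^{\lfloor jm/n\rfloor}$ and
\[R_r=f^{\epsilon_0}g^{\epsilon_1}f^{\epsilon_2}\cdots g^{\epsilon_{2n-1}}.\]
The two-bridge knot or link of slope $r$ has group $\langle f,g:R_r=1\rangle$, with $f,g$ meridians \cite[\S3]{LS}. Its $(6,0)$ surgery has group
\[G(r)=\langle f,g:f^6=g^6=R_r=1\rangle .\]

For Farey neighbours $s=m/n$ and $t=m'/n'$, write $s\oplus t=(m+m')/(n+n')$ and $s\ominus t=(m-m')/(n-n')$. Choose $x,y$ with $x^2=\alpha+1$ and $y^2=-\alpha$. Define $\phi$ on $\IQ\cup\{\infty\}$ by
\begin{equation}\label{rec}
\phi(\infty)=0,\quad\phi(0)=x,\quad\phi(1)=y,\quad
\phi(s\oplus t)+\phi(s\ominus t)=\phi(s)\phi(t).
\end{equation}
By induction, $\Phi(r):=\phi(r)^2$ is a polynomial in $\alpha$ of degree $n$ for $r=m/n\in[0,1]$. Replacing $\alpha$ by $-1-\alpha$ replaces $\Phi(r)$ by $\Phi(1-r)$. The first values are
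\begin{equation}\label{first}
\begin{array}{ll}
\phi(1/2)=xy, & \phi(2/5)=-x(\alpha^2+1),\\
\phi(1/3)=y\alpha, & \phi(2/7)=-x(\alpha^3-\alpha^2+1),\\
\phi(1/4)=xy(\alpha-1), & \phi(3/7)=-y(\alpha^3+\alpha^2+2\alpha+1),\\
\phi(1/5)=y(\alpha^2-\alpha-1),\quad & \phi(3/8)=-xy(\alpha^3+\alpha+1).
\end{array}
\end{equation}

\begin{lemma}\label{zero}
$R_r=1$ in $\G_\alpha$ if and only if $\phi(r)=0$.
\end{lemma}

\begin{proof}
An irreducible pair is determined up to conjugacy by its traces, and ours has trivial centraliser. So there are commuting involutions $h,h'\in\PSL(2,\IC)$ which act by conjugation as $f\leftrightarrow g$ and $f\leftrightarrow g^{-1}$. Lift them to $\SL(2,\IC)$. Put $W_0=fh$, $W_1=fh'$, and $W_{s\oplus t}=W_sW_t$ for neighbours $s<t$ in $[0,1]$.

We have $W_0^2=-fg$ and $W_1^2=-fg^{-1}$, so the lifts can be chosen with $\tr W_0=x$ and $\tr W_1=y$. Also $\tr W_0^{-1}W_1=0$. The identity $\tr UV+\tr U^{-1}V=\tr U\tr V$ now gives $\tr W_r=\phi(r)$.

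The word $W_r$ is the Christoffel word of length $n$ in $W_0,W_1$: among its first $j$ letters, $\lfloor jm/n\rfloor$ equal $W_1$. Moving every $h$ and $h'$ to the right gives $W_r^2=\pm R_r$. Finally $W_r\neq\pm1$. Indeed $W_r$ belongs to a generating pair of $\langle W_0,W_1\rangle$, and this group is not abelian because $[fh,hh']=\pm f^2$. Hence $R_r=\pm1$ exactly when $\tr W_r=0$.
\end{proof}

\begin{lemma}\label{mid}
If $s,t\in\IQ$ are Farey neighbours and $\phi(s\oplus t)=\phi(s\ominus t)$, then $\phi\big((s+t)/2\big)=0$.
\end{lemma}

\begin{proof}
Reflection of the Farey tessellation in the edge $st$ preserves the values of $\phi$ on one triangle, hence everywhere. It takes $\infty$ to $(s+t)/2$.
\end{proof}

\subsection{Co-compact groups}

\begin{lemma}\label{top}
Let $\G$ be a co-compact arithmetic lattice generated by two elements of order $6$. Then $\IH^3/\G$ is the $(6,0)$ surgery on a two-bridge knot or link. In particular $\G\cong G(r)$ for some $r\in(0,1)$, and the commutator subgroup of $\G$ is torsion free.
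\end{lemma}

\begin{proof}
Reduce the matrices (\ref{mat}) modulo a prime above $3$. The generators acquire trace $0$, so the projective image of $\G$ is dihedral or cyclic. Involutions have trace $0$, so they survive. Every non-trivial normal subgroup of $A_4$ contains an involution, and $A_4$ embeds in no dihedral group. Hence $\G$ contains no $A_4$, $S_4$ or $A_5$.

Since $\G$ is generated by elliptic elements, the space underlying $\IH^3/\G$ is simply connected \cite{Ar}. It is $\IS^3$ by the Poincar\'e conjecture. Every vertex of the singular graph $\Sigma$ has type $(2,2,n)$. So if there is a vertex, the edges of order $2$ contain a cycle. Linking number with this cycle defines a surjection $\G\to\IZ/2$. It kills $f$ and $g$, whose axes cover edges of order divisible by $6$. This is absurd, so $\Sigma$ is a link.

Likewise a component of order $n$ gives a surjection $\G\to\IZ/n$. Thus $n\mid6$, and the component carries the axis of $f$ or $g$. So $n=6$, and $f,g$ are meridians.

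The $\pi$-orbifold group of $\Sigma$, which is the link group modulo the squares of the meridians, is therefore generated by two involutions. A link whose $\pi$-orbifold group is dihedral or cyclic has at most two bridges \cite[\S3]{BZ}. The trivial knot and link give $\IZ/6$ and $\IZ/6*\IZ/6$, which are not co-compact lattices. Finally, each elliptic element is conjugate to a power of a meridian, and so survives in the abelianisation.
\end{proof}

\section{Growth of Traces}

The following tests show that $\phi$ has no zero in a given interval.

\begin{lemma}\label{edge}
If $s<t$ are Farey neighbours with $|\Phi(s)|,|\Phi(t)|\geq4$, then $|\Phi|\geq4$ at every rational in $[s,t]$.
\end{lemma}

\begin{proof}
By (\ref{rec}), one of $s\oplus t$ and $s\ominus t$, say $v$, satisfies
\[|\phi(v)|\geq\tfrac12|\phi(s)\phi(t)|\geq\max\{|\phi(s)|,|\phi(t)|\}.\]
The value at the next vertex beyond the edge $sv$ has modulus
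$|\phi(s)\phi(v)-\phi(t)|\geq\frac12|\phi(s)\phi(v)|$, and similarly for the edge $vt$. By induction $|\phi|\geq2$ on the whole side of $st$ containing $v$. That side cannot contain $\infty$, so it is $[s,t]$.
\end{proof}

For a slope $s$ with $\Phi(s)\neq4$, put
\[B(s)=4+4\left|\frac{\Phi(s)-1}{\Phi(s)-4}\right| .\]

\begin{lemma}\label{fan}
Let $(t_n)_{n\in\IZ}$ be the Farey neighbours of $s$, listed consecutively in either direction. Suppose that $|\Phi(t_m)|\geq B(s)$, and that $|\Phi(t_j)|<4$ for some $j<m$. Then $|\Phi(t_n)|\geq4$ for all $n\geq m$.
\end{lemma}

\begin{proof}
Write $\phi(s)=\lambda+\lambda^{-1}$. By (\ref{rec}), $\phi(t_n)=C_1\lambda^n+C_2\lambda^{-n}$. The values $X,Y,Z$ of $\phi$ on any Farey triangle satisfy $X^2+Y^2+Z^2-XYZ=1$, since this holds for $0,x,y$ and is preserved by (\ref{rec}). Substitution gives $C_1C_2=(\Phi(s)-1)/(\Phi(s)-4)$.

Put $K=|C_1C_2|$. Then $|\Phi(t_n)|$ differs by at most $2K$ from the convex function $H(n)=|C_1|^2|\lambda|^{2n}+|C_2|^2|\lambda|^{-2n}$. We have $H(j)<4+2K\leq H(m)$. Hence $H(n)\geq4+2K$ for $n\geq m$.
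\end{proof}

For $s=0$ the sequence is $\phi(1/n)=y(\lambda^n-\lambda^{-n})/(\lambda-\lambda^{-1})$. Here $|\lambda+\lambda^{-1}|^2=|\alpha+1|$ and $|\lambda-\lambda^{-1}|^2=|\alpha-3|$. Since $|\lambda^n-\lambda^{-n}|\geq n\big||\lambda|-|\lambda|^{-1}\big|$, the parallelogram law gives
\begin{equation}\label{E}
|\Phi(1/n)|\geq n^2E,\qquad E=|\alpha|\,\frac{|\alpha+1|+|\alpha-3|-4}{2|\alpha-3|}.
\end{equation}

\begin{lemma}\label{tri}
Let $\alpha=\xi+i\eta$ with $\eta>0$ and $|\gamma|\geq4$. If $\phi$ has a zero in $(0,1/2]$, then $|\alpha-1|<1$ or $E<4/25$. Moreover $\alpha$ lies in the triangle
\[T:\qquad 5/4<\xi<3,\quad 0<\eta<(3-\xi)/\sqrt3 .\]
\end{lemma}

\begin{proof}
Suppose $|\alpha-1|\geq1$. Then $|\alpha+1|^2\leq2|\alpha|^2+1$, so $|\gamma|\geq4$ forces $|\alpha|>1.6$. By (\ref{first}), $|\Phi(1/n)|\geq4$ for $n=2,3,4$. If $E\geq4/25$, the same holds for all $n\geq5$, and Lemma \ref{edge} excludes a zero. This proves the first assertion.

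If $\xi\leq0$, then $|\alpha-1|\geq1$, so $|\alpha|>1.6$ and $|\alpha-3|>3.4$. Also $|\alpha+1|>1.5$ because $|\gamma|\geq 4$. Thus $E>1.6\,(1/2-2.5/6.8)>4/25$, which is excluded.

Next put $\psi=|\arg(3-\alpha)|$ and $\delta=|\alpha-3|$, and suppose $\psi\geq\pi/6$. Again $|\alpha-1|\geq1$. From $|\alpha+1|^2-(4-\delta)^2=16\delta\sin^2(\psi/2)$ and $4-\delta\leq|\alpha+1|$ we get
\[E\geq4\sin^2(\psi/2)\,\frac{|\alpha|}{|\alpha+1|}>(2-\sqrt3)\,\frac{1.6}{2.6}>\frac4{25}.\]

So $\xi>0$ and $\psi<\pi/6$. It follows that
\begin{equation}\label{mod}
3|\alpha|^2<4\xi^2-6\xi+9,\qquad 3|\alpha+1|^2<4\xi^2+12.
\end{equation}
The product of the right sides is at most $9\cdot16$ on $[0,1]$, and at most $7.75\cdot18.25<144$ on $[1,5/4]$. Since $9|\gamma|^2\geq144$, we have $\xi>5/4$.
\end{proof}

\section{The possible values of $\alpha$}\label{poss}

Let $\G$ be a co-compact arithmetic lattice generated by two elements of order $6$. By Lemmas \ref{top} and \ref{zero} we may choose the generators so that $\alpha=\xi+i\eta$ is admissible and $\phi(r)=0$ for some $r\in(0,1)$. We show that, up to $\alpha\mapsto-1-\alpha$, the minimum polynomial
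\[P(z)=z^d-az^{d-1}+\cdots\]
of $\alpha$ is in Table 1.

Denote the real roots of $P$ by $-\rho_i$, so that $0<\rho_i<1$, and put $\sigma=\sum\rho_i=2\xi-a$. Note that $P>0$ on $[0,\infty)$. The numbers
\[c=P(0)=|\alpha|^2\prod\rho_i,\qquad c'=|P(-1)|=|\alpha+1|^2\prod(1-\rho_i)\]
are positive integers. There are two cases.

\medskip\noindent{\bf Case I:} $|\gamma|<4$. Then $1\leq cc'<16\cdot4^{2-d}$, so $d\leq3$. Using $\alpha\mapsto-1-\alpha$, we arrange that $a\geq-1$.

\medskip\noindent{\bf Case II:} $|\gamma|\geq4$. We arrange instead that $r\leq1/2$ and $\eta>0$, so $\alpha\in T$. Then (\ref{mod}) holds, $|\alpha|<3$ and $|\alpha+1|<4$. Since $|\alpha-3|^2<\frac43(3-\xi)^2$,
\begin{equation}\label{P3}
1\leq P(3)<\tfrac13(6-a-\sigma)^2\prod(3+\rho_i).
\end{equation}

\subsection{Degree 2}

A quadratic integer in $T$ would have $\xi\geq3/2$ and $\eta\geq\sqrt3/2$, which is impossible. In Case I, $P=z^2-az+c$ with $a^2<4c$ and $c(1+a+c)<16$. So either $a\in\{-1,0,1\}$ and $c\leq3$, or $a=c=2$.

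If $a=-1$, then $\tr[f,g]=2-c$ and $[f,g]$ has finite order, contrary to Lemma \ref{top}. For $z^2+3$ and $z^2-z+1$ we have $k=\IQ(\sqrt{-3})$, so $A$ splits and $\G$ is not co-compact. There remain rows 1--4 and $z^2-z+3$.

\subsection{Degree 3}

Here $\sigma=\rho_1=\rho$ and
\[P(z)=z(z+1)(z-a-1)+c(z+1)+c'z.\]

In Case I, $cc'\leq3$. If $c=3$, then $P(-3/4)=\frac3{16}(a+\frac74)>0$. So $\rho>3/4$ and $|\gamma|^2=3/(\rho(1-\rho))>16$, a contradiction. The condition $P(1)=2c+c'-2a>0$ now leaves fourteen cubics:
\begin{equation}\label{14}
\begin{array}{l}
(c,c')=(1,1)\text{ or }(1,2),\quad -1\leq a\leq1;\\
(c,c')=(2,1)\text{ or }(1,3),\quad -1\leq a\leq2.
\end{array}
\end{equation}
Eight are in Table 1. The other six are in Table 2 below.

In Case II, $2\leq a\leq5$, and we use (\ref{mod}) with $\xi<(a+1)/2$.
\begin{itemize}
\item $a=2$. Here $\rho>1/2$, $|\alpha|^2<3$ and $|\alpha+1|^2<7$, so $c\leq2$ and $c'\leq3$. If $c=2$, then $\rho>2/3$, and (\ref{P3}) gives $8+3c'<14$. So $P$ already occurs in (\ref{14}).
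\item $a=3$. Here $c<13\rho/3$, and (\ref{P3}) gives $4c+3c'-12<9-3\rho<9-9c/13$. Also $P(2)=3c+2c'-12>0$. So $(c,c')=(1,5)$ or $(3,2)$. These give row 10 and $z^3-3z^2+z+3$.
\item $a=4$. Here $c<19\rho/3$, so $2P(3)=3P(2)+6-c>9-19\rho/3$. But (\ref{P3}) gives $2P(3)<8-16\rho/3$. Together these force $\rho>1$.
\item $a=5$. The right side of (\ref{P3}) is less than $1$.
\end{itemize}

\subsection{Degree $\geq4$}

Only Case II occurs. First let $d=4$. For some integer $m$,
\[P(z)=z(z+1)\big(z^2-(a+1)z+m\big)+c(z+1)-c'z.\]
The inequality of the means and (\ref{P3}) give
\begin{gather}
2\sqrt c/|\alpha|\leq\sigma\leq2-2\sqrt{c'}/|\alpha+1|,\label{sig}\\
P(3)=12(m+6-3a)+4c-3c'<(6-a-\sigma)^2(6+\sigma)^2/12.\label{P34}
\end{gather}
The last bound decreases as $\sigma$ increases. By (\ref{sig}), $2/3<\sigma<3/2$. So $2\leq a\leq5$, and we use (\ref{mod}) with $\xi<a/2+3/4$.
\begin{itemize}
\item $a=2$. Here $|\alpha|<1.9$ and $|\alpha+1|<2.85$, so (\ref{sig}) gives $c=c'=1$ and $\sigma>1$. Then $P=(z^2-z-1)^2+(m-2)z(z+1)$. As $P$ has simple roots in $(-1,0)$, we need $m\geq3$. So $P(3)\geq37$, contrary to (\ref{P34}).
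\item $a=3$. Here $|\alpha|<2.3$ and $|\alpha+1|<3.28$, so $(c,c')$ is $(1,1)$, $(1,2)$, $(1,3)$ or $(2,1)$. Since $P(2)=6(m-4)+3c-2c'>0$, the value $P(3)$ is at least $13$, $22$, $19$ or $17$ respectively. By (\ref{sig}) and (\ref{P34}), $P(3)<18$ if $c=1$, and $P(3)<14$ if $c=2$. Only $P=z(z+1)(z-2)^2+1$ remains.
\item $a=4$. Here $|\alpha|<2.76$ and $|\alpha+1|<3.76$. So $c\leq4$, and $c'$ is at most $5,3,1,1$ for $c=1,2,3,4$. By (\ref{sig}) and (\ref{P34}), $P(3)\leq6$ if $c=1$, and $P(3)\leq3$ otherwise. This leaves
\[(c,c',m)=(1,1,6),\ (1,5,7),\ (2,2,6),\ (1,4,7),\ (4,1,5).\]
The first three have $P(5/2)<0$. The last two are the reducible polynomials $(z^2-2z-1)^2$ and $(z^2-2z-2)^2$.
\item $a=5$. Since $\sigma>2/3$, (\ref{P34}) gives $P(3)<1$.
\end{itemize}

Now let $d=5$. By a theorem of Stieltjes \cite[Theorem 6.7.1]{Sz}, the product $\prod\rho_i(1-\rho_i)\prod_{i<j}(\rho_i-\rho_j)^2$ is largest at the Legendre points $\frac12$, $\frac12\pm\frac{\sqrt{15}}{10}$. Its value there is $27/800000$. On $T$, (\ref{mod}) gives $|\alpha|\leq\frac34|\alpha+1|$ and
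\[\eta\,|\alpha+1|^8<\frac{3-\xi}{\sqrt3}\Big(\frac{4\xi^2+12}{3}\Big)^4<7000,\]
the middle term being largest at $\xi=(4+\sqrt{13})/3$. Since $|\alpha+\rho_i|<|\alpha+1|$,
\[|\operatorname{disc}P|\leq cc'\,|\operatorname{disc}P|
\leq4\eta^2|\alpha|^2|\alpha+1|^{14}\cdot\frac{27}{800000}<3800.\]
But a quintic field with one complex place has discriminant at least $4511$ in absolute value \cite{Hu}.

Finally let $d\geq6$. With $\theta=\rho_i(1-\rho_i)$, each real conjugate of the non-zero integer $\gamma^2(2\alpha+1)^2$ has the form $\theta^2(1-4\theta)\leq1/108$. So its norm is at most $(12^2\cdot7^2)^2/108^4<1$, which is impossible.

\subsection{Nine exclusions}\label{excl}

Nine polynomials outside Table 1 remain. The decimals below come from substituting a root into (\ref{rec}) and (\ref{first}).

Two arose in Case II, where $\phi$ must vanish in $(0,1/2]$. For $z^3-3z^2+z+3$ we have $\alpha\approx1.88465+0.58974i$, $|\alpha-1|>1$ and $E>0.161$. This contradicts Lemma \ref{tri}. For the quartic, $\alpha\approx2.06115+0.38829i$ and $E>0.1$, so $|\Phi(1/n)|>4$ for $n\geq7$. For $n=2,\dots,6$ the values exceed $6.4$, $9.2$, $8.2$, $5.3$ and $4.3$. Lemma \ref{edge} excludes a zero.

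For the other seven, consider the following sequences of consecutive neighbours of $0$, $1/2$, $1/2$ and $1$:
\[\tfrac13,\tfrac14,\tfrac15,\dots;\qquad
\tfrac13,\tfrac25,\tfrac37,\dots;\qquad
\tfrac23,\tfrac35,\tfrac47,\dots;\qquad
\tfrac23,\tfrac34,\tfrac45,\dots.\]
The intervals between consecutive terms cover $(0,1)\setminus\{1/2\}$, and $\phi(1/2)\neq0$. By Lemma \ref{edge} it suffices to show that $|\Phi|\geq4$ along the sequences. Each is preceded by one of $0$, $1/2$, $1$, where $|\Phi|<4$. So by Lemma \ref{fan} we need only follow a sequence until $|\Phi|$ reaches $B(s)$.

Table 2 does this, with $|\Phi|$ rounded down and $B(1/2)$ rounded up. In every row $B(0)<7$ and $B(1)<6<|\Phi(2/3)|$, so the fourth sequence needs no column.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}
\caption{Values of $|\Phi|$}
\medskip
\begin{tabular}{|l|r|l|l|l|c|}\hline
$P$ & $\alpha$ & $\frac13,\frac14,\dots$ & $\frac13,\frac25,\dots$ & $\frac23,\frac35,\dots$ & $B(\frac12)$\\[2pt] \hline
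$z^2-z+3$ & $0.5+1.6583i$ & 5.1, 11.6 & 5.1, 11.1 & 11.1 & 7.6\\
$z^3+z^2+3z+2$ & $-0.1424+1.6661i$ & 4.6, 12.7 & 4.6, 6.1, 5.8, 7.6, 16.4 & 6.5, 15.4 & 9.6\\
$z^3+2z+2$ & $0.3855+1.5639i$ & 4.1, 9.5 & 4.1, 6.5, 19.8 & 9.1 & 7.4\\
$z^3+z^2+4z+1$ & $-0.3686+1.9158i$ & 7.4 & 7.4, 16.9, 29.7 & 8.2, 21.4, 42.5 & 27.1\\
$z^3+3z+1$ & $0.1611+1.7544i$ & 5.4, 14.0 & 5.4, 9.5 & 9.3 & 8.7\\
$z^3-z^2+2z+1$ & $0.6963+1.4359i$ & 4.06, 7.6 & 4.06, 9.6 & 10.9 & 7.0\\
$z^3-z^2+z+2$ & $0.9053+1.2837i$ & (3.8), 5.9, 13.4 & (3.8), 12.4 & 12.1 & 6.8\\ \hline
\end{tabular}
\end{table}

In the last row $0<|\Phi(1/3)|<4$, so the interval $(1/4,2/5)$ needs two more sequences. Here $B(1/3)<15$. The values at $\frac14,\frac27,\frac3{10}$ exceed $5.9$, $12.1$, $19.5$, and those at $\frac25,\frac38$ exceed $12.4$, $31.5$. So in all seven rows $\phi$ has no zero in $(0,1)$, and $P$ is in Table 1.

\section{Finite Co-volume}\label{vol}

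\begin{lemma}\label{rigid}
Let $\alpha$ be admissible, with $\phi(r)=0$ for some $r\in(0,1)$. Suppose that $\alpha$ is cubic, or that $\alpha$ is quadratic and the exponent of $2$ in $N(\gamma)$ is odd. Then $\G=\G_\alpha$ is a co-compact arithmetic lattice.
\end{lemma}

\begin{proof}
The group lies in an arithmetic lattice, so only co-compactness is at issue. We first show that
\begin{quote}
$(*)$ $\G$ has no parabolic element, and no non-elementary subgroup whose traces are all real.
\end{quote}
Let $\alpha$ be cubic and let $w\in\G$ have real trace. Then $\tr w^2\in k\cap\IR=\IQ$. At the real place of $k$, the element $w^2\in A$ becomes a unit Hamilton quaternion. So $w^2=\pm1$ or $\tr w^2\in\{0,\pm1\}$, and $w$ has finite order. This gives $(*)$.

Let $\alpha$ be quadratic. By hypothesis $2$ is not inert in $k$, so at each prime above $2$ the extension by $\sqrt{-3}$ is unramified of degree $2$. Thus $A$ ramifies there exactly when $\gamma$ has odd valuation, and this happens at exactly one prime above $2$. So $A$ is a division algebra, and there are no parabolics. A non-elementary subgroup with real traces would give $A=A_0\otimes_\IQ k$ for a quaternion algebra $A_0$ over $\IQ$. Such an algebra ramifies at none or two of the primes above $2$. Again $(*)$ holds.

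By tameness, in the orbifold form \cite[Theorem 5.1]{AOPSY}, $\IH^3/\G$ is the interior of a compact orbifold $C$. Since $\G$ has finite abelianisation, each component $F_i$ of $\partial C$ is a sphere, with $n_i$ cone points say. No $F_i$ is a bad orbifold. None is spherical, because $\G$ is infinite and $\IH^3$ has one end. So $n_i\geq3$.

Suppose the singular set has $v$ interior vertices, $e$ arcs and $l$ circles, so that $2e=3v+\sum n_i$. Its exterior $M$ has $l$ boundary tori, and $\chi(\partial M)=-v-\sum(n_i-2)$. The holonomy $\pi_1M\to\G$ is non-elementary, and is non-trivial on each boundary torus. Under these conditions, Thurston's theorem says that its deformations up to conjugacy have complex dimension at least $l-\frac32\chi(\partial M)$; see \cite[Theorem 5.6]{Th} or \cite[Proposition 3.2.1]{CS}.

Fixing the traces of the $e+l$ meridians fixes their orders, and so gives representations of $\G$. These form a set of dimension at least
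\[-\tfrac32\chi(\partial M)-e=\sum(n_i-3).\]
But by Lemma \ref{zero}, the parameter of any representation of $\G$ near the inclusion is a root of the non-zero polynomial $\Phi(r)$. So the dimension is $0$, and every $n_i$ equals $3$.

A sphere with three cone points has no essential simple loop. By the orbifold loop theorem \cite[Chapter 3]{BMP}, its group injects into $\G$. This is a Euclidean or hyperbolic triangle group. In the first case it contains parabolics. In the second it is non-elementary, and its traces are real because its two generators and their product are elliptic. Both contradict $(*)$, so $\partial C$ is empty.
\end{proof}

\section{The end product}

\subsection{The missing group}\label{ex}

Let $\alpha^3+2\alpha+1=0$ with $\alpha$ not real. The cubic has discriminant $-59$ and real root $-0.453\ldots$, so $\alpha$ is admissible. From (\ref{rec}) and (\ref{first}),
\begin{align*}
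\phi(3/8)&=xy\alpha,\\
\phi(5/13)&=\phi(2/5)\phi(3/8)-\phi(1/3)=-y\alpha(\alpha^2-\alpha+1),\\
\phi(7/18)&=\phi(2/5)\phi(5/13)-\phi(3/8)
=xy\alpha\big[(\alpha^2+1)(\alpha^2-\alpha+1)-1\big].
\end{align*}
Now
\[(z^2+1)(z^2-z+1)=(z-1)(z^3+2z+1)+2,\]
so $\phi(7/18)=\phi(3/8)$. Lemma \ref{mid}, with $s=5/13$ and $t=2/5$, gives $\phi(51/130)=0$. By Lemma \ref{rigid}, $\G_\alpha$ is a co-compact arithmetic lattice. This already disproves \cite[Theorem 1.1]{MM}. In the coordinates of that paper, the missing parameter is $\gamma\approx-1.8761+2.1332i$, a root of $z^3+4z^2+9z+2$.

\subsection{Its orbifold}

By Lemma \ref{top}, this group is some $G(r')$. By \S\ref{poss}, the parameter of its standard generators is in Table 1 up to the two symmetries. Only row 11 has the right field. So we may take those generators to be $f,g$, and then $\phi(r')=0$.

Adding the relations $f^2=g^2=1$ to $G(m/n)$ gives the dihedral group of order $2n$. The surjection $G(51/130)\to G(r')$ therefore shows that $130r'$ is an integer.

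We locate $r'$ as in \S\ref{excl}. Here $\alpha\approx0.22670+1.46771i$, and $0<|\Phi|<4$ at $0,\frac13,\frac25,\frac12,1$. At these slopes $B$ is less than $6$, $7.1$, $12$, $7.1$, $6$ respectively. The other values needed are
\[
\begin{array}{c|ccccccccc}
s&\frac14&\frac4{11}&\frac38&\frac5{13}&\frac7{18}&\frac5{12}&\frac37&\frac35&\frac23\\[2pt] \hline
|\Phi(s)|>&7.8&25&6.2&7.8&6.2&15&7.2&19&6.9
\end{array}
\]
By Lemmas \ref{edge} and \ref{fan}, every zero of $\phi$ in $(0,1)$ lies in $(7/18,2/5)$. Hence $50<130r'<52$, and $r'=51/130$. This proves Theorem \ref{new}.\hfill$\Box$

\subsection{The eleven groups}

By \S\ref{poss}, every group in Theorem \ref{main} comes from Table 1. Conversely, by Lemma \ref{rigid}, each row gives a co-compact arithmetic lattice once we check that $\phi(r)=0$. Row 11 has been done.
\begin{itemize}
\item Rows 1, 5, $5'$ and 6 are read from (\ref{first}).
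\item Rows 2, 3, 4 and 7 follow from (\ref{first}) and Lemma \ref{mid}, with $(s,t)=(\frac13,\frac12)$, $(\frac13,\frac25)$, $(\frac14,\frac13)$ and $(\frac25,\frac12)$.
\item Row $8'$ follows from the identity
\begin{equation}\label{413}
\phi(4/13)=x(\alpha^3-\alpha^2+\alpha+1)(\alpha^3-\alpha+1).
\end{equation}
\item In row 8, $\phi(2/9)=x(\alpha-1)$, and then $\phi(3/13)=0$.
\item In row 9, $\phi(3/11)=y$, and then $\phi(4/15)=0$.
\item In row 10, the values at $\frac29,\frac3{14},\frac5{23},\frac8{37},\frac{11}{51},\frac{14}{65}$ are
\[-x\alpha(\alpha-2),\quad xy(\alpha-1)^2,\quad y\alpha,\quad -x(\alpha^2-\alpha-1),\quad y,\quad 0.\]
\end{itemize}

It remains to count. By Schubert's classification, the slopes $3/7$ and $2/7$ give the same knot up to reflection, and so do $3/13$ and $4/13$. Hence the group of row 5 has a generating pair of order $6$ with $\phi(2/7)=0$. By (\ref{first}) it is the group of row $5'$. In the same way, (\ref{413}) identifies rows 8 and $8'$, since the factor $z^3-z+1$ has discriminant $-23$ and so defines the wrong field.

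Finally, a prime divides $\gamma$ exactly when the reduction of $\G_\alpha$ at that prime is reducible. This happens exactly when all commutator traces are congruent to $2$. So the rational primes dividing $N(\gamma)$ depend only on the conjugacy class of the group. These primes and the discriminant distinguish rows 1--11. This proves Theorem \ref{main}.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Ad} C. Adams, Hyperbolic 3-manifolds with two generators, {\it Comm. Anal. Geom.} 4 (1996), 181--206.

\bibitem{AOPSY} H. Akiyoshi, K. Ohshika, J. Parker, M. Sakuma and H. Yoshida, Classification of non-free Kleinian groups generated by two parabolic transformations, {\it Trans. Amer. Math. Soc.} 374 (2021), 1765--1814.

\bibitem{ASWY} H. Akiyoshi, M. Sakuma, M. Wada and Y. Yamashita, {\it Punctured Torus Groups and 2-Bridge Knot Groups (I)}, Lecture Notes in Math. 1909, Springer, 2007.

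\bibitem{Ar} M.A. Armstrong, The fundamental group of the orbit space of a discontinuous group, {\it Proc. Cambridge Philos. Soc.} 64 (1968), 299--301.

\bibitem{BMP} M. Boileau, S. Maillot and J. Porti, {\it Three-dimensional Orbifolds and their Geometric Structures}, Panoramas et Synth\`eses 15, Soc. Math. France, 2003.

\bibitem{BZ} M. Boileau and B. Zimmermann, The $\pi$-orbifold group of a link, {\it Math. Z.} 200 (1989), 187--208.

\bibitem{Bow} B.H. Bowditch, Markoff triples and quasifuchsian groups, {\it Proc. London Math. Soc.} 77 (1998), 697--736.

\bibitem{CS} M. Culler and P.B. Shalen, Varieties of group representations and splittings of 3-manifolds, {\it Ann. of Math.} 117 (1983), 109--146.

\bibitem{GMMR} F.W. Gehring, C. Maclachlan, G.J. Martin and A.W. Reid, Arithmeticity, discreteness and volume, {\it Trans. Amer. Math. Soc.} 349 (1997), 3611--3643.

\bibitem{HLM} H.M. Hilden, M.T. Lozano and J.M. Montesinos, On the arithmetic 2-bridge knots and link orbifolds and a new knot invariant, {\it J. Knot Theory Ramifications} 4 (1995), 81--114.

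\bibitem{Hu} J. Hunter, The minimum discriminants of quintic fields, {\it Proc. Glasgow Math. Assoc.} 3 (1957), 57--67.

\bibitem{LS} D. Lee and M. Sakuma, Epimorphisms between 2-bridge link groups: homotopically trivial simple loops on 2-bridge spheres, {\it Proc. London Math. Soc.} 104 (2012), 359--386.

\bibitem{MM1} C. Maclachlan and G.J. Martin, 2-generator arithmetic Kleinian groups, {\it J. Reine Angew. Math.} 511 (1999), 95--117.

\bibitem{MM2} C. Maclachlan and G.J. Martin, The non-compact arithmetic generalised triangle groups, {\it Topology} 40 (2001), 927--944.

\bibitem{MM} C. Maclachlan and G.J. Martin, The $(p,q)$-arithmetic hyperbolic lattices; $p,q\geq6$, arXiv:1502.05453.

\bibitem{MR} C. Maclachlan and A.W. Reid, {\it The Arithmetic of Hyperbolic 3-Manifolds}, Graduate Texts in Math. 219, Springer, 2003.

\bibitem{MSY} G.J. Martin, K. Salehi and Y. Yamashita, The $(4,p)$-arithmetic hyperbolic lattices, $p\geq2$, in three dimensions, arXiv:2206.14174.

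\bibitem{MS} G.J. Martin and J. Schillewaert, Kleinian groups generated by two elliptics of even order, arXiv:2611.28494.

\bibitem{Sz} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{TWZ} S.P. Tan, Y.L. Wong and Y. Zhang, Generalized Markoff maps and McShane's identity, {\it Adv. Math.} 217 (2008), 761--813.

\bibitem{Th} W.P. Thurston, {\it The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
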